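\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\str}{\mathop{\rm str}\nolimits}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cG}{{\cal G}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fn}{{\mathfrak n}}

\begin{document}

\begin{center}
{\LARGE\bf Fermionic Toda lattices of arbitrary length\\[2mm]
and N=4 supersymmetric\\[2mm] Gelfand--Dickey hierarchies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\noindent
The one-dimensional fermionic Toda lattice hierarchy with a Lax operator of length $2n$ is shown to contain, for every $n$, a polynomial bi-Hamiltonian hierarchy with local N=4 supersymmetry. The case $n=1$ is the N=4 super-KdV hierarchy. For odd $n$ the second Hamiltonian structure is a W-extension of the small N=4 superconformal algebra, and $n=3$ gives an N=4 super-Boussinesq hierarchy. The lattice shift acts as an N=4 supersymmetric birational mapping that preserves both Poisson brackets. The passage to differential equations and the supersymmetry extend to matrix entries.

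\section{Introduction}

Toda lattice (TL) equations and hierarchies of the NLS and KdV types are closely related: the first lattice time can serve as the space coordinate, and the lattice shift then becomes a discrete symmetry \cite{BX}. In this way Gribanov \cite{G} found that the generalized N=4 TL hierarchy \cite{GKS} contains the N=4 super-KdV hierarchy \cite{DI,DIK}, whose second Hamiltonian structure is the small N=4 superconformal algebra (SCA). He asked which N=2 supersymmetric differential hierarchies arise from longer Lax operators, and proposed to study matrix entries as well.

An older question concerns N=4 analogs of the higher Gelfand--Dickey hierarchies. Ivanov, Krivonos and Toppan \cite{IKT} suggested that there should be N=4 Boussinesq hierarchies related to an N=4 extension of $W_3$. Delduc and Sorin \cite{DS} pointed to Lax operators of higher order as a possible route beyond N=4 KdV. Higher-spin extensions of the small N=4 SCA have been studied in conformal field theory \cite{AGK}, but we know of no integrable hierarchy built on one. Here we show that the two questions have a common answer.

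Our tools have the following origin. Relations between bosonic Toda, AKNS and constrained KP hierarchies are given in \cite{BX,AGZ,FYZ}. The folding of a band matrix onto a finite window comes from matrix models \cite{BEH}. We use the dressing and reduction methods of Drinfeld and Sokolov \cite{DrS}. Their supersymmetric version, including an $sl(2|2)$ form of N=4 KdV, is in \cite{DG}, and fermionic flows of this type were studied in \cite{MM}. Our mapping is a Schlesinger transformation \cite{JM}; bosonic examples of canonical discrete symmetries are given in \cite{LR}. The new step is the choice of the gauge group, the centralizer of two odd nilpotent matrices. It makes all four supersymmetries and both brackets local.

We consider Lax operators with $2p$ upper diagonals, $2n$ lower diagonals and $k\times k$ entries; the case of \cite{G} is $p=n=k=1$. We prove the following.
\begin{enumerate}
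\item For all $p,n,k$ the TL hierarchy is a differential hierarchy for $8pnk^2$ independent fields. It is a gauge of an AKNS hierarchy, a quotient of which has local N=4 supersymmetry.
\item For $p=k=1$ and every $n$, this quotient is a polynomial hierarchy $\cK_n$ for $4n$ bosonic and $4n$ fermionic fields. It has two compatible local Poisson brackets, infinitely many commuting Hamiltonians and four local supercharges. Generic lattice solutions give solutions of $\cK_n$, and conversely.
\item For $n=2a-1$ the second bracket of $\cK_n$ is an extension of the small N=4 SCA with generators of spin up to $a+1$.
\item The shift by $2n$ nodes induces a birational mapping of $\cK_n$ that commutes with the flows and supersymmetries and preserves both brackets.
\end{enumerate}

Section 2 recalls the lattice and AKNS hierarchies, and section 3 relates them. In section 4 we construct $\cK_n$, and in section 5 its superconformal structure. Section 6 returns to the lattice and studies the mapping.

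\section{Fermionic Toda lattice and AKNS hierarchies}

In this section, we fix the notation. The fermionic TL hierarchy \cite{GKS} is
\begin{equation}\label{toda}
\partial_mL=[(L^m)_+,L],\qquad m\ge1 .
\end{equation}
Here $L_{i,j}$ $(i,j\in\mathbb Z)$ is a $k\times k$ matrix of Grassmann parity $i-j$, which vanishes unless $-2n\le j-i\le2p$, and $L_{i,i+2p}=1$. The subscripts $+$ and $-$ denote the upper triangular part (with the diagonal) and the strictly lower triangular part. We put $d_i=L_{i,i-2n}$ and $x=t_1$, and a prime means $\partial=\partial_x$. The flows commute, and each of the families $(L^m)_+$ and $-(L^m)_-$ obeys the zero-curvature equations.

All field-dependent matrices are even supermatrices, and odd parameters anticommute with odd operators. Statements on solutions are local. ``Generic'' means that the determinants to be inverted have nonzero body.

Let $V=V_-\oplus V_+$ be a superspace and $E$ the projector onto $V_+$. Let $\fh$ and $\fm$ be the block-diagonal and block-off-diagonal matrices. The AKNS operator with a gauge field $A\in\fh$ is
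\begin{equation}\label{akns}
\cL=\partial-\lambda E-U,\qquad U=A+M,\qquad M=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix}.
\end{equation}
Put $\nabla=\partial-{\rm ad}\,A$, and define $W=1+\sum_{j\ge1}W_j\lambda^{-j}$ with $W_j\in\fm$ by
\begin{equation}\label{W}
W_1=[M,E],\qquad W_{j+1}=\Big[E,\nabla W_j+\sum_{i=1}^{j-1}W_iMW_{j-i}\Big].
\end{equation}
This recursion is the off-diagonal part of $\cL W=W\cL_0$, where
\[
\cL_0=\partial-\lambda E-A-M(W-1)
\]
is block-diagonal. We shall often use the following fact.

\medskip\noindent
$(*)$ \emph{An off-diagonal Laurent series in $\lambda^{-1}$ that intertwines two operators of the form $\cL_0$ is zero.}
\medskip

\noindent Indeed, its leading coefficient must commute with $E$. In particular, $R=WEW^{-1}=\sum R_j\lambda^{-j}$ is the only idempotent $E+O(\lambda^{-1})$ that commutes with $\cL$.

For a block-diagonal polynomial $\Omega(\lambda)$ put
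\begin{equation}\label{BO}
B_\Omega=(W\Omega W^{-1})_{\ge0},\qquad \delta_\Omega U=[\cL,B_\Omega].
\end{equation}
The choice $\Omega=X(x)\in\fh$ gives the gauge transformation $X'+[X,U]$. The choice $\Omega=\lambda^mE$ gives the AKNS flows
\begin{equation}\label{flows}
\partial_mU=[\partial-U,R_m]=[E,R_{m+1}].
\end{equation}
The first is $U'$ up to a gauge transformation, and the second is
\begin{equation}\label{nls}
\partial_2q=-\nabla^2q+2q\bar qq,\qquad \partial_2\bar q=\nabla^2\bar q-2\bar qq\bar q,\qquad\partial_2A=0 .
\end{equation}

\section{From the lattice hierarchies to the differential ones}

In this section, we find independent fields for (\ref{toda}) and identify all its flows with (\ref{flows}).

Consider the window $I=\{-2n,\dots,2p-1\}$. We call \emph{window fields} the nonconstant entries of the rows $-2n,\dots,-1$ of $L_+$ and of the rows $0,\dots,2p-1$ of $L_-$. They have $8pnk^2$ components. The zeroth row of the first flow $L'=[L_+,L_-]$ reads
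\begin{equation}\label{row}
L_{0,l}'=\sum_{j=0}^{2p}L_{0,j}(L_-)_{j,l}-\sum_{j=-2n}^{-1}L_{0,j}(L_+)_{j,l},\qquad l\in I .
\end{equation}
It involves only the window fields and their shifts by one node, and it can be solved in both directions.

To move forward, take the equations in the order of increasing $l$. The equation with $l=j-2n$, $0\le j<2p$, has one new unknown, in the term $L_{0,j}d_j$. Each remaining equation gives $L_{2p,l}$.

To move backward, take them in the order of decreasing $l$. The equation with $l=j+2p$, $-2n\le j<0$, gives $L_{0,j}$, because $L_{j,j+2p}=1$. Each remaining equation gives $L_{-2n,l}$ from the term $d_0L_{-2n,l}$.

Apply the first procedure to the rows $0,1,\dots$ and the second to the rows $-1,-2,\dots$. Every component of the first flow is used exactly once, and every entry outside the window is determined exactly once. Only the $d_i$ are inverted. No $\det d_i$ is nilpotent, as the solution $L_{i,j}=\delta_{i+2p,j}+\delta_{i-2n,j}$ shows. Hence \emph{the window fields are differentially independent, and all lattice fields are rational in them and their derivatives.} Two adjacent nodes carry only $4(p+n)k^2$ fields, so the fields used in \cite{G} suffice only for $p=n=1$.

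Now let $\Pi$ be the projector onto the nodes $j\ge0$, and put
\[
\cG=(\lambda-L)^{-1}=\sum_{j\ge0}L^j\lambda^{-j-1},\qquad
{\cal R}=\cG\Pi\cG^{-1}=\Pi+\cG[L,\Pi],
\]
\[
C_m=(L^m)_+-L^m\Pi=(1-\Pi)(L^m)_+(1-\Pi)-\Pi(L^m)_-\Pi .
\]
Taking a diagonal corner is multiplicative on triangular matrices. So the $C_m$ obey the zero-curvature equations, and the operators $\partial_m-\lambda^m\Pi-C_m$ commute with each other and with $\Pi$. Since $\cG$ commutes with $\partial_m-(L^m)_+$, we have
\[
\cG(\partial_m-\lambda^m\Pi-C_m)\cG^{-1}=\partial_m-{\cal B}_m,
\]
\begin{equation}\label{Bm}
{\cal B}_m=(L^m)_++(\lambda^m-L^m){\cal R}=(\lambda^m{\cal R})_{\ge0}+C_m .
\end{equation}
Thus the operators $\partial_m-{\cal B}_m$ commute with each other and with $\cal R$.

The nonzero columns of $[L,\Pi]$ lie in $I$. Hence the rows of $\cal R$, $C_m$ and ${\cal B}_m$ with index in $I$ vanish outside the columns $I$. On such matrices, restriction to $I\times I$ is multiplicative. Let $V_-$ and $V_+$ correspond to the negative and nonnegative nodes of $I$. Then ${\cal B}_1$ restricts to $\lambda E+U$, with
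\begin{equation}\label{U}
U=(L_+-\Pi L)|_{I\times I}.
\end{equation}
The nonconstant entries of $U$ are, up to sign, exactly the window fields. By uniqueness, $\cal R$ restricts to $R$. Denoting the restriction of $C_m$ by the same letter, we obtain
\begin{equation}\label{lat}
\partial_mU=[E,R_{m+1}]+[\partial-U,C_m],\qquad C_1=A .
\end{equation}

Thus \emph{the TL hierarchy is a gauge of the AKNS hierarchy with $\dim V_-=(nk|nk)$ and $\dim V_+=(pk|pk)$.} If $\partial_mg=C_mg$, then $g^{-1}Mg$ solves (\ref{flows}) with $A=0$. For $k=1$ the $C_m$ are triangular, so $g$ is found by quadratures.

\section{N=4 supersymmetric hierarchies}

In this section, we construct the four supersymmetries, a polynomial basis of fields and the two Poisson brackets.

\subsection{Supersymmetry}

Choose odd operators $\Gamma_\pm,\bar\Gamma_\pm$ on $V_\pm$ with
\[
\Gamma_\pm^2=\bar\Gamma_\pm^2=0,\qquad\{\Gamma_\pm,\bar\Gamma_\pm\}=1_{V_\pm}.
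\]
Let $\fp\subset\fh$ be the supercentralizer of $\Gamma_\pm$. An element $X$ supercommuting with $\Gamma$ equals $[\Gamma,\bar\Gamma X\}$, so $\fp$ is both the kernel and the image of ${\rm ad}(\Gamma_++\Gamma_-)$ on $\fh$. Therefore, with respect to the supertrace form,
\begin{equation}\label{perp}
\fp^\perp=\fp\oplus\fm .
\end{equation}
Also $[\bar\Gamma_\pm,\fp\}\subset\fp$, since ${\rm ad}\,\Gamma_\pm$ and ${\rm ad}\,\bar\Gamma_\pm$ anticommute on $\fh$.

We restrict $A$ to $\fp$. From now on, gauge transformations are those with values in $\fp$, together with the shifts $U\to U+\kappa(x)1$, which do not change $W$. For odd parameters $\epsilon_\pm,\bar\epsilon_\pm$ put
\[
\Omega_\epsilon=\lambda Y+Z,\qquad Y=\epsilon_+\Gamma_++\epsilon_-\Gamma_-,\qquad Z=\bar\epsilon_+\bar\Gamma_++\bar\epsilon_-\bar\Gamma_- ,
\]
and let $\delta_\epsilon=\delta_{\Omega_\epsilon}$. The subalgebra $\fn=\fp+\lambda^{-1}\fh[[\lambda^{-1}]]$ satisfies
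\begin{equation}\label{norm}
[\Omega,\fn]\subset\fn\qquad\text{for }\Omega=\lambda^mE\text{ and }\Omega=\Omega_\epsilon .
\end{equation}
For these $\Omega$ we have
\[
[\cL,B_\Omega]=W[\cL_0,\Omega]W^{-1}-[\cL,(W\Omega W^{-1})_{<0}],\qquad[\cL_0,\Omega]\in\fn .
\]
The left side is polynomial in $\lambda$. The right side has no positive powers, and its constant term lies in $\fp\oplus\fm$. So $\delta_\Omega$ is a local variation that preserves the condition $A\in\fp$.

To a variation $\delta U=[\cL,B]+\kappa1$ with polynomial $B$ we assign the \emph{symbol}
\[
\beta=W^{-1}BW-W^{-1}\delta W .
\]
It satisfies $\delta\cL_0=[\beta,\cL_0]-\kappa1$, so it is block-diagonal by $(*)$. Since $B=(W\beta W^{-1})_{\ge0}$, the condition $\beta\in\Omega+\fn$ means exactly that $\delta=\delta_\Omega$ up to a gauge transformation. The commutator of two variations has the symbol
\[
\delta_1\beta_2-\delta_2\beta_1-[\beta_1,\beta_2],
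\]
which by (\ref{norm}) lies in $-[\Omega_1,\Omega_2]+\fn$. The case $\Omega_1=0$ shows that gauge transformations form an ideal. Moreover,
\[
[\Omega_\epsilon,\Omega_{\tilde\epsilon}]=-\lambda\big(c_+E+c_-(1-E)\big),\qquad
c_\pm=\epsilon_\pm\tilde{\bar\epsilon}_\pm+\bar\epsilon_\pm\tilde\epsilon_\pm ,
\]
and $\lambda\cdot1$ acts trivially. Thus, on gauge-invariant functions and for all $p,n,k$,
\begin{equation}\label{susy}
[\partial_l,\partial_m]=[\partial_m,\delta_\epsilon]=0,\qquad[\delta_\epsilon,\delta_{\tilde\epsilon}]=(c_+-c_-)\,\partial .
\end{equation}
This is the N=4 supersymmetry algebra.

\subsection{Polynomial basis}

For the rest of the paper $p=k=1$. Put $b=\lfloor(n-1)/2\rfloor$ and $a=n-b$, so that $a>b$. In $V_+$ take an even vector $e_0$ and an odd vector $o_0$ with $\Gamma_+o_0=e_0$ and $\bar\Gamma_+e_0=o_0$. In $V_-$ take a basis consisting of even vectors $e_1,\dots,e_a$, odd vectors $o_1,\dots,o_b$ and their images under $\Gamma_-$. Let $\bar\Gamma_-$ annihilate the $e_j$ and $o_j$.

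Let $\cS$ be the set of $U\in\fp\oplus\fm$ such that $Ae_0=0$,
\begin{equation}\label{slice}
(1-E)Ue_j=e_{j+1}\ \ (0\le j<a),\qquad(1-E)Uo_j=o_{j+1}\ \ (0\le j<b),
\end{equation}
and $Uo_b$ has no $e_{b+1}$-component. The free fields are the $2n$ components of $(1-E)Ue_a$, the $2n-1$ components of $(1-E)Uo_b$, one component of $Ao_0$, and the $4n$ entries of $\bar q$. Of these, $4n$ are bosonic and $4n$ fermionic.

A generic $U$ is gauge equivalent to exactly one point of $\cS$. To see this, first make $Ae_0=0$ by a scalar shift. A gauge transformation $U\to g^{-1}Ug-g^{-1}g'$ can be normalized so that $ge_0=e_0$ and $go_0=o_0+e_0\tau$. The conditions (\ref{slice}) then force
\begin{equation}\label{frame}
ge_j=(A-\partial)^{j-1}qe_0,\qquad go_j=(A-\partial)^{j-1}q(o_0+e_0\tau),\qquad j\ge1 ,
\end{equation}
and $g\Gamma_-=\Gamma_-g$ determines the rest of $g$. The vectors $go_j$ depend on $\tau$ only through multiples of $ge_1,\dots,ge_b$. So the $e_{b+1}$-component of the new $Uo_b$ is its value at $\tau=0$ plus $\tau$, and the last condition fixes $\tau$.

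The only denominators here are the determinants of the even and odd blocks of $g$ at $\tau=0$, and they equal 1 on $\cS$. Hence every variation at a point of $\cS$ is made tangent to $\cS$ by a unique compensating gauge transformation, which is a differential \emph{polynomial}. The compensated flows (\ref{flows}) form the hierarchy $\cK_n$. They and the compensated $\delta_\epsilon$ are polynomial and satisfy (\ref{susy}) exactly.

Every lattice solution gives a solution of $\cK_n$. Indeed, for the matrix (\ref{U}) the Wronskian $(q,\nabla q,\dots,\nabla^{n-1}q)$ is, after reordering the columns, triangular with diagonal entries $\pm1$. It stays invertible after the passage to $A=0$ at the end of section 3. The constant of integration in that passage can then be chosen so that (\ref{frame}) is nondegenerate at any given point.

\subsection{Hamiltonian structure}

Define gradients by $\delta F=\int\str(dF\,\delta U)$. On all matrices $U$ we have the affine Poisson pencil
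\begin{equation}\label{pb}
\{F_1,F_2\}_2-\lambda\{F_1,F_2\}_1=\int\str\big(dF_1[\cL,dF_2]\big).
\end{equation}
By (\ref{perp}), the condition $A\in\fp$ is the set of constraints $\int\str(XU)=0$, $X(x)\in\fp$. They generate the gauge transformations. They are first class for every $\lambda$, because $[\cL,X]\in\fp^\perp$. Scalar shifts do not affect (\ref{pb}). So, by Hamiltonian reduction, the pencil descends to gauge-invariant functionals, that is, to functionals on $\cS$. The gradient of the invariant extension of a polynomial functional is polynomial on $\cS$, since the compensator is. We thus have two compatible local polynomial brackets.

Put
\begin{equation}\label{HS}
H_m=\int\str(EMW_m),\qquad S_\epsilon=\int\str(ZU+YMW_1).
\end{equation}
Vary $\cL_0=W^{-1}\cL W$, multiply by $E$ and take $\int\str$. This gives $dH_m=R_m$. Directly, $dS_\epsilon=Z+[W_1,Y]$, which is $B_{\Omega_\epsilon}$ at $\lambda=0$. These gradients are supertraceless and $[\partial-U,\cdot\,]$ maps them into $\fp^\perp$, so the functionals are gauge invariant. By (\ref{BO}) and (\ref{flows}),
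\begin{equation}\label{ham}
\partial_mF=\{F,H_m\}_2=\{F,H_{m+1}\}_1,\qquad\delta_\epsilon F=\{F,S_\epsilon\}_2 .
\end{equation}
The relation $\delta\cL_0=[\beta,\cL_0]$ shows that the $H_m$ are conserved by all flows and supersymmetries. So they are in involution for both brackets. They are independent, since at $A=0$ their quadratic parts are $\pm\int\str(\bar q\,\partial^{m-1}q)$.

As an example, let $n=1$. In the basis $e_1,\Gamma_-e_1,e_0,o_0$ write
\[
U=\begin{pmatrix}v&0&1&0\\ \xi&v&0&s\\ rs-u-v'&-\bar\xi&0&-\bar\eta\\ \eta&r&0&0\end{pmatrix}.
\]
The compensator for (\ref{nls}) has the nonzero entries
\[
X_{11}=X_{22}=v'+v^2+2u-2rs,\quad X_{21}=-\xi'+2v\xi-2s\eta,\quad X_{34}=\bar\eta'-2v\bar\eta-2s\bar\xi .
\]
Adding $X'+[X,U]$ to (\ref{nls}) gives
\begin{align*}
\partial_2u&=(-u'+2uv+2r's-2\xi\bar\xi+2\eta\bar\eta)',&\partial_2\xi&=(-\xi'+2v\xi-2s\eta)',\\
\partial_2v&=(v'+v^2+2u-2rs)',&\partial_2\bar\xi&=(\bar\xi'+2v\bar\xi-2r\bar\eta)',\\
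\partial_2r&=r''+2vr'-2ur+2\eta\bar\xi,&\partial_2\eta&=(\eta'+2v\eta+2r\xi)',\\
\partial_2s&=-s''+2(vs)'+2us-2\xi\bar\eta,&\partial_2\bar\eta&=(-\bar\eta'+2v\bar\eta+2s\bar\xi)'.
\end{align*}
This is the second flow of N=4 super-KdV in the form given in \cite{G}.

\section{N=4 superconformal W-algebras}

In this section $n=2a-1$ and $b=a-1$. We show that the second bracket contains the small N=4 SCA, with the densities of $S_\epsilon$ as supercurrents.

Identify $V$ with the polynomials in an even variable $z$ and odd variables $\theta_1,\theta_2$, modulo monomials of degree greater than $a$:
\[
e_j=z^j,\qquad o_j=z^j\theta_1,\qquad\Gamma_-e_j=z^{j-1}\theta_2,\qquad\Gamma_-o_j=z^{j-1}\theta_2\theta_1 .
\]
The point $f\in\cS$ where all fields vanish is multiplication by $z$. Let $\Delta$ be the grading operator that gives $z$ weight 1 and $\theta_i$ weight $1/2$. Its even and odd blocks both have trace $a^2$, so $\str\Delta=0$. Put
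\[
T_0=\tfrac12\str U^2+\str(\Delta U)' .
\]
Then $\int T_0=H_1$. The functional $\int xT_0$ has gradient $xU-\Delta$ and generates the dilatation $\delta U=xU'+U-[\Delta,U]$, which is tangent to $\cS$. So an entry of $U$ from a monomial of weight $w_1$ to one of weight $w_2$ has weight $1+w_1-w_2$.

Count an object of weight $w$ by $\zeta^{2w}$. The space $V_-$ is counted by $\chi=\zeta(1+\zeta)(1+\zeta+\dots+\zeta^{n-1})$, which is symmetric under $w\to a+\frac12-w$. The four groups of fields listed after (\ref{slice}) give $\zeta\chi$, $\chi-\zeta$, $\zeta^3$ and $(\zeta+\zeta^2)\chi$. Their sum is
\begin{equation}\label{char}
3\zeta^2+4\zeta^3+\zeta^4+(1+\zeta)^4\sum_{j=1}^{a-1}\zeta^{2j}.
\end{equation}
This is the content of the small N=4 SCA and of unconstrained N=4 superfields of weights $1,\dots,a-1$. All weights are at least 1. Hence expressions of weight 1 or $3/2$ are linear in the fields and are determined by their integrals.

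Write $\{\psi,\int\varphi\,\phi\}_2=\sum_j\varphi^{(j)}\phi_{(j)}\psi/j!$ for a test function $\varphi(x)$. The weight of $\phi_{(j)}\psi$ is the sum of the weights of $\phi$ and $\psi$, minus $j+1$. We now proceed in four steps.

\medskip
\emph{The currents.} For a constant supertraceless $\alpha$ commuting with $f$, put $j_\alpha=\str(\alpha U)$. At $U=f$ the functional $\int j_\alpha$ is insensitive to gauge variations, so its gradient there is $\alpha$. Then (\ref{pb}) gives
\begin{equation}\label{lin}
\Big\{\int j_{\alpha_1},\int j_{\alpha_2}\Big\}_2=\int j_{[\alpha_1,\alpha_2]}+\text{nonlinear terms}.
\end{equation}
Every field $\phi$ is some $j_\alpha$. Indeed, the flow generated by $\int\phi$ does not lower weights, so it vanishes at $f$. Its gradient $\alpha$ at $f$, with the compensator included, therefore makes $[\alpha,f]$ a scalar matrix. That scalar is zero by the ordinary trace, and $\phi=j_\alpha$.

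Let $sl(2)$ act on $(\theta_1,\theta_2)$, and denote the corresponding fields $j_\alpha$ of weight 1 by $J_\alpha$. By (\ref{lin}) they form a current algebra. To find its level, note that the gradient of $\int\varphi J_{\alpha_1}$ at $f$ is $\varphi\alpha_1$ plus terms with derivatives of $\varphi$, and that $\str(\alpha_2[f,\cdot\,])=0$. The central term is therefore
\[
\str(\alpha_1\alpha_2)=-a\,{\rm tr}_{\mathbb C^2}(\alpha_1\alpha_2),
\]
which is nonzero. The even part of $V$ consists of singlets and its odd part of doublets, so the odd matrices form a sum of doublets. By (\ref{lin}), so do the fields of weight $3/2$.

\medskip
\emph{The supercurrents.} For $\alpha_0=\theta_1\partial_{\theta_1}-\theta_2\partial_{\theta_2}$ the variation $[\alpha_0,U]$ is tangent to $\cS$, so it is generated by $\int J_{\alpha_0}$. Since $[\alpha_0,\bar\Gamma_\pm]=\bar\Gamma_\pm$, the two supercharges $\int\str(\bar\Gamma_\pm U)$ are eigenvectors with the same eigenvalue.

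Now take $\alpha=\theta_2\partial_{\theta_1}$. Because $A$ preserves the image of $\Gamma_-$, the current $J_\alpha$ is, up to sign, the $o_0$-component of $\bar q\,\Gamma_-e_1$. That is,
\[
J_\alpha=\pm\str(\Gamma_+\bar q\,\Gamma_-q).
\]
This expression is gauge invariant, so we can vary it by the uncompensated $\delta M=[Z,M]$. The $\bar\epsilon_\pm$ variation replaces $\Gamma_\pm$ by 1, up to sign. The results $\str(\bar q\,\Gamma_-q)$ and $\str(\Gamma_+\bar qq)$ are the densities of the other two supercharges in (\ref{HS}). So $\int J_\alpha$ maps the first pair of supercharges onto the second. Since only doublets occur, the four supercharge densities $G$ span two doublets. They are independent by (\ref{susy}).

\medskip
\emph{The brackets.} We have $\int\delta_\epsilon J=\{\int J,S_\epsilon\}_2$. So $\delta_\epsilon J$ is the combination of the $G$ prescribed by the $sl(2)$ action, and it has no isospin-$3/2$ part. This is the constraint on the N=4 supercurrent. As shown in \cite[section 2.1]{DIK}, together with the supersymmetry algebra it leaves as independent components only the triplet $J$, the doublets $G$ and one singlet $T$, with fixed transformation laws. A further variation turns $\str(\Gamma_+\bar qq)$ into $\str(\bar qq)$, so we can normalize $\int T=H_1$.

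Thus, for $\phi,\psi\in\{J,G,T\}$, all products $\phi_{(0)}\psi$ are the same as in the N=4 SCA. For $j\ge2$ the product $\phi_{(j)}\psi$ has weight below 1 and is a constant. The only exception is $T_{(2)}T$, which vanishes by skew-symmetry. Skew-symmetry then reduces to
\[
\phi_{(0)}\psi\pm\psi_{(0)}\phi=(\phi_{(1)}\psi)',
\]
with the lower sign for two fermions. This determines $\phi_{(1)}\psi$ up to a constant.

It remains to fix the constants. We have $J_{(2)}T=0$ by $sl(2)$ invariance. Applying $\delta_\epsilon$ to $J_{(2)}G=0$ and to $G_{(3)}T=0$ expresses $G_{(2)}G$ and $T_{(3)}T$ through $J_{(1)}J$. Hence $J,G,T$ obey exactly the brackets of the small N=4 SCA, with nonzero central charge.

\medskip
\emph{The conformal weights.} Since $\int T=\int T_0$, we have $T-T_0=K'$ with $K$ of weight 1. Both $T$ and $T_0$ give $G$ the weight $3/2$, so $\int K$ commutes with the supercharges. Then $\delta_\epsilon K=0$, and (\ref{susy}) gives $K'=0$. So $T=T_0$, and the weights in (\ref{char}) are the conformal weights.

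\medskip
Finally, by (\ref{W}) and (\ref{slice}), for $m\le a$ the density of $H_m$ contains linearly the $e_0$-component of $\bar qe_m$, a field of weight $m+1$. For $m=1$ this shows that $J,G,T$ can be taken among the free generators. For $m=2$ it shows that, when $a\ge2$, the Hamiltonians are not functionals of $J,G,T$ alone.

Thus \emph{$\cK_{2a-1}$ is an N=4 supersymmetric hierarchy on a W-extension of the small N=4 SCA with spins up to $a+1$.} For $a=2$ there are $4,8,7,4,1$ generators of spins $1,\frac32,2,\frac52,3$, and the second flow is generated by the spin-3 current. This is an N=4 super-Boussinesq hierarchy on an N=4 extension of $W_3$ type.

\section{From the differential hierarchies to the lattice ones}

In this section, $n$ is again arbitrary. We recover the lattice from $\cK_n$ and study the mapping induced by the lattice shift.

\subsection{Recovery of the lattice}

The compensators of the commuting flows of $\cK_n$ form a flat connection. Gauging it away gives an AKNS solution with $A=0$, defined up to constant block-diagonal conjugation. Label the basis of $V$ by the nodes of $I$. Let $y_{-2},y_{-1}$ be the columns of $q$, and put $y_{j-2}=(A-\partial)y_j$.

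By induction on the columns, the rows $j<0$ of $U$ have the form (\ref{U}) exactly when $A$ is upper triangular on $V_-$ and $y=(y_{-2n},\dots,y_{-1})$ is lower unitriangular. An upper triangular gauge transformation $g_-$ of $V_-$ sends $y$ to $g_-^{-1}y$. For a generic solution, the Gauss decomposition of $y$ therefore gives a unique $g_-$ achieving this form. A unique lower unitriangular transformation of $V_+$ then removes $U_{1,-2n}$ and keeps $y$ unitriangular. Now $U$ has the form (\ref{U}).

The evolution of $U$ differs from (\ref{lat}) by a triangular gauge variation that preserves this form. By the uniqueness just noted, the difference is zero. Section 3 then extends the window fields to a solution of (\ref{toda}).

\subsection{The N=4 mapping}

Put $D=\lambda^{-1}(1-E)+\lambda^nE$. We look for a polynomial matrix $\Theta(\lambda)$ such that
\begin{equation}\label{Th}
\hat W=\Theta WD^{-1}=1+O(\lambda^{-1}).
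\end{equation}
Let $w$ and $\bar w$ be the upper and lower blocks of $W-1$, with coefficients $w_j,\bar w_j$. Let $\iota_\pm$ be the inclusions of $V_\pm$, and put $\Theta_\pm=\Theta\iota_\pm$. Then (\ref{Th}) is equivalent to
\[
\Theta_-=-(\Theta_+\bar w)_{\ge0},\quad
\Theta_+=\lambda^n\iota_++\sum_{j=1}^n\Theta_j\lambda^{j-1},\quad
\sum_{j=1}^n\Theta_j\bar w_j=\iota_--\iota_+\bar w_{n+1}.
\]
By (\ref{W}), the matrix of this square linear system is block-triangularly equivalent to the Wronskian of $\bar q$. So it is generically invertible. Modulo nilpotents, the even and odd blocks of $\Theta$ have polynomial determinants that tend to 1 at infinity. Hence $\Theta^{-1}$ is polynomial too.

The operator $\tilde\cL=\Theta\cL\Theta^{-1}=\hat W\cL_0\hat W^{-1}$ is polynomial in $\lambda$. It therefore has the form (\ref{akns}), with
\begin{equation}\label{map}
\tilde A=A,\qquad\tilde M=[\hat W_1,E].
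\end{equation}
This mapping is rational and gauge covariant. By $(*)$, $\hat W=\tilde W\Phi$ with a block-diagonal $\Phi=1+O(\lambda^{-1})$.

Replacing $D$ by $D^{-1}$ in (\ref{Th}) leads in the same way to a square system, with matrix $(w_1,\dots,w_n)$, also generically invertible. The matrix $\Theta^{-1}$ solves this second problem for $\tilde U$. In both problems a solution is unique if it exists, because the ratio of two solutions is a polynomial tending to 1. So the two mappings are mutually inverse, and (\ref{map}) is birational on the fields of $\cK_n$.

A variation with polynomial $B$ goes over to one with the polynomial $\Theta B\Theta^{-1}+\delta\Theta\,\Theta^{-1}$. Since $D$ commutes with $\fh$, the symbol becomes $\Phi\beta\Phi^{-1}+\delta\Phi\,\Phi^{-1}$. This lies in $\Omega+\fn$ whenever $\beta$ does. Hence \emph{the mapping commutes with all flows and all four supersymmetries.}

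To treat the brackets, take two variations $\delta_1,\delta_2$ and put $\rho_i=\Theta^{-1}\delta_i\Theta$. Then
\[
\Theta^{-1}\delta_i\tilde U\,\Theta=\delta_iU+[\cL,\rho_i].
\]
Define
\[
\omega(\rho,\cL)=\int\str\big(\rho_2\,\delta_1\cL-\rho_1\,\delta_2\cL+\rho_1[\cL,\rho_2]\big),
\]
which is polynomial in $\lambda$. With $\mu_i=W^{-1}\delta_iW$ and $\hat\mu_i=\hat W^{-1}\delta_i\hat W$ we have
\[
W^{-1}\rho_iW=D^{-1}\hat\mu_iD-\mu_i,\qquad W^{-1}\delta_i\cL\,W=\delta_i\cL_0-[\cL_0,\mu_i].
\]
On substitution the mixed terms cancel, and $D$ drops out because it commutes with $\cL_0$ and $\delta_i\cL_0$. So
\[
\omega(\rho,\cL)=\omega(\hat\mu,\cL_0)-\omega(\mu,\cL_0)=O(\lambda^{-1}),
\]
and therefore $\omega(\rho,\cL)=0$.

Now fix $\lambda$ and let $\delta_1U=[\cL,\Xi]$. Then $\delta_1\tilde U=[\tilde\cL,\tilde\Xi]$ with $\tilde\Xi=\Theta(\Xi+\rho_1)\Theta^{-1}$. For every $\delta_2$,
\[
\int\str(\tilde\Xi\,\delta_2\tilde U)-\int\str(\Xi\,\delta_2U)=\omega(\rho,\cL)=0 .
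\]
So if $\Xi$ is the gradient of a functional with respect to $U$, then $\tilde\Xi$ is its gradient with respect to $\tilde U$. The mapping thus preserves the pencil (\ref{pb}). It fixes $A$, so it passes to the reduction, and \emph{it preserves both brackets of $\cK_n$.}

It remains to identify the mapping with the lattice shift. A solution of $L\psi=\lambda\psi$ is determined by its values in any window, so $\psi|_{I+2n}=\Theta^{\rm lat}\psi|_I$ for a polynomial matrix $\Theta^{\rm lat}$. By (\ref{Bm}), ${\cal B}_m\psi=(L^m)_+\psi$ on such solutions. Hence $\Theta^{\rm lat}$ intertwines the operators $\partial_m-{\cal B}_m$ of the two windows. By $(*)$,
\[
W_{I+2n}^{-1}\,\Theta^{\rm lat}\,W_I={\rm diag}(\Lambda_-,\Lambda_+).
\]
The forward recursion $\psi_{j+2}=\lambda\psi_j-\dots$ shows that $\Theta^{\rm lat}$ has degree $n$, and that the $V_+$ block of its leading coefficient is unitriangular. The backward recursion $\psi_{j-2n}=d_j^{-1}(\lambda\psi_j-\dots)$ shows that its inverse has degree 1, and that the $V_-$ block of the leading coefficient is triangular with diagonal entries $d_j^{-1}$. So
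\[
{\rm diag}(\Lambda_-,\Lambda_+)=g\,(1+O(\lambda^{-1}))D
\]
with an invertible $g\in\fh$ independent of $\lambda$. By the uniqueness in (\ref{Th}), $\Theta^{\rm lat}=g\Theta$.

Thus, with matching constants of integration, \emph{the shift by $2n$ nodes acts on the solutions of $\cK_n$ as the mapping (\ref{map}).}

\section{Conclusion}

We have identified the differential hierarchies contained in the fermionic TL hierarchies of arbitrary length. Although N=2 supersymmetry was expected, they have local N=4 supersymmetry. For the operators proposed in \cite{G} they are polynomial and bi-Hamiltonian, and the lattice shift is a canonical N=4 mapping. The odd lengths $n$ give an infinite series of N=4 Gelfand--Dickey hierarchies on higher-spin extensions of the small N=4 SCA.

Some questions are not settled here. For even $n$ we have obtained local supercharges, but no superconformal subalgebra. For $p>1$ or $k>1$ the supersymmetry is local on gauge-invariant functions, but we have not found a polynomial basis of them. We have not addressed the large N=4 SCA. It would also be interesting to quantize the algebras of section 5 and compare them with the N=4 $W_\infty$ algebras of \cite{AGK}.

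\begin{thebibliography}{99}
\bibitem{BX} L. Bonora, C.S. Xiong, \emph{An alternative approach to KP hierarchy in matrix models}, Phys. Lett. B 285 (1992) 191.
\bibitem{G} V.V. Gribanov, \emph{Generalized N=4 supersymmetric Toda lattice hierarchy and N=4 superintegrable mapping}, nlin/0612064.
\bibitem{GKS} V.V. Gribanov, V.G. Kadyshevsky, A.S. Sorin, \emph{Generalized fermionic discrete Toda hierarchy}, nlin/0311030; \emph{Fermionic one- and two-dimensional Toda lattice hierarchies and their bi-Hamiltonian structures}, nlin/0506041.
\bibitem{DI} F. Delduc, E. Ivanov, \emph{N=4 super KdV equation}, Phys. Lett. B 309 (1993) 312.
\bibitem{DIK} F. Delduc, E. Ivanov, S. Krivonos, \emph{N=4 super KdV hierarchy in N=4 and N=2 superspaces}, J. Math. Phys. 37 (1996) 1356, hep-th/9510033.
\bibitem{IKT} E. Ivanov, S. Krivonos, F. Toppan, \emph{N=4 super NLS-mKdV hierarchies}, hep-th/9703224.
\bibitem{DS} F. Delduc, A.S. Sorin, \emph{Lax pair formulation of the N=4 Toda chain (KdV) hierarchy in N=4 superspace}, nlin/0203006.
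\bibitem{AGK} C. Ahn, M.R. Gaberdiel, M.H. Kim, \emph{The small N=4 superconformal $W_\infty$ algebra}, arXiv:2004.07439.
\bibitem{AGZ} H. Aratyn, J.F. Gomes, A.H. Zimerman, \emph{Affine Lie algebraic origin of constrained KP hierarchies}, hep-th/9408104.
\bibitem{FYZ} A. Fu, D. Yang, D. Zuo, \emph{The constrained KP hierarchy and the bigraded Toda hierarchy of $(M,1)$-type}, arXiv:2306.09115.
\bibitem{BEH} M. Bertola, B. Eynard, J. Harnad, \emph{Duality, biorthogonal polynomials and multi-matrix models}, Commun. Math. Phys. 229 (2002) 73.
\bibitem{DrS} V.G. Drinfeld, V.V. Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Sov. Math. 30 (1985) 1975.
\bibitem{DG} F. Delduc, L. Gallot, \emph{Supersymmetric Drinfeld--Sokolov reduction}, solv-int/9802013.
\bibitem{MM} J.O. Madsen, J.L. Miramontes, \emph{Non-local conservation laws and flow equations for supersymmetric integrable hierarchies}, Commun. Math. Phys. 217 (2001) 249.
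\bibitem{JM} M. Jimbo, T. Miwa, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II}, Physica D 2 (1981) 407.
\bibitem{LR} A.N. Leznov, A.V. Razumov, \emph{The canonical symmetry for integrable systems}, hep-th/9307161.
\end{thebibliography}

\end{document}
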